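\documentclass[10pt,twocolumn,aps,prx]{revtex4-2}
\usepackage{amsmath,amssymb,braket}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newcommand{\hH}{\hat{H}}
\newcommand{\hn}{\hat{n}}
\newcommand{\hb}{\hat{b}}
\newcommand{\hc}{\hat{c}}
\newcommand{\hp}{\hat{p}}
\newcommand{\hA}{\hat{A}}
\newcommand{\hB}{\hat{B}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cE}{\mathcal{E}}

\begin{document}

\title{Closing the spectator-induced gaps in the readout of multi-qubit transmon processors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
During readout, the ac-Stark shift can sweep a transmon through the transitions of a neighboring qubit, causing excitation swaps and leakage. A conventional tunable coupler can cancel the swap, the leakage or the static $ZZ$ interaction, but simulations and experiments find these cancellations at different biases. Here, we remove this trade-off and determine how many coupler modes this takes. For harmonic coupler modes, we first show that every matrix element through which the qubit acts on a spectator is exactly proportional to one transfer function, evaluated at the transition frequency. This identity accounts for the two cancellation lines found numerically by Hoyau \emph{et al.} In the excitation-conserving model of dispersive readout, with a direct qubit-qubit coupling, we then prove that three harmonic modes are necessary and sufficient to close the swap and leakage gaps while nulling $ZZ$. The proof uses no expansion in the couplings. On an arbitrary qubit graph, two modes per edge forbid swaps for any readout pulse. Finally, we show that the gaps can still be closed exactly with cosine potentials, counter-rotating terms and a periodic drive, provided the direct coupling is weak enough.
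\end{abstract}

\maketitle

\section{Introduction}

Error correction with circuit quantum electrodynamics~\cite{Blais} relies on measuring transmon qubits~\cite{Koch} repeatedly while their neighbors store quantum information. Faster measurements call for more photons in the readout resonator, and the usable photon number is limited by measurement-induced state transitions (MIST)~\cite{Sank,Shillito,Cohen,Khezri23}. For an isolated transmon, these transitions are well described as Landau-Zener passages through avoided crossings of the Floquet spectrum~\cite{Breuer,Dumas,Dai,Connolly}.

Neighboring qubits bring additional errors~\cite{Khezri15}. By comparing two labelings of the Floquet modes, Hoyau \emph{et al.}~\cite{Hoyau} showed that a spectator transmon can lower the MIST threshold from about 120 photons to about 40. Their numerical approach has since been extended to large arrays~\cite{Simba}. Reference~\cite{Hoyau} also found that a transmon coupler~\cite{Yan} suppresses the $0$--$1$ transition of the spectator along one line in parameter space and its $1$--$2$ transition along another. Neither line coincides with the zero of the $ZZ$ interaction. Vall\'es-Sanclemente \emph{et al.}~\cite{Valles} measured the same three-way conflict, and pointed to simultaneous nulling as a goal for future couplers.

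Part of this goal has been reached. One-excitation exchange and $ZZ$ can be suppressed together with a coupler of positive anharmonicity~\cite{Heunisch,Yuan} or with two resonators~\cite{Jin}. Jiang \emph{et al.}~\cite{Jiang} showed that a two-mode coupler can split the circuit into disconnected blocks, whereas one mode cannot localize both qubits. Their exact construction omits the direct qubit-qubit coupling, which they compensate numerically. Exchange and $ZZ$ rates have also been expressed perturbatively through the transfer impedance of the coupling network~\cite{Solgun19,Solgun22,Khan}, including for a network with two zeros~\cite{Solgun22}. To our knowledge, it has not been established whether swap, leakage and $ZZ$ can all vanish exactly in the presence of direct coupling, nor how many modes this requires. In this work, we answer both questions for harmonic couplers. All results are analytical, and the numbers that we quote come from closed-form expressions or from the cited literature.

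We proceed as follows. Section~\ref{sec:nutshell} introduces the two models that we use. In Sec.~\ref{sec:transfer}, we derive the transfer function and show that Floquet gaps can be closed exactly. In Sec.~\ref{sec:single}, we apply it to the single-mode coupler of Ref.~\cite{Hoyau}. Section~\ref{sec:multi} contains our main result, the simultaneous cancellation with a minimal number of modes. We conclude in Sec.~\ref{sec:conclusion}.

\section{Spectator-induced MIST in a nutshell}
\label{sec:nutshell}

Treating the resonator field as a classical drive of amplitude $\cE_q$ on the measured qubit~\cite{Dumas,Hoyau}, we write ($\hbar=1$)
\begin{equation}
\hH(t)=\hH_q+\cE_q\cos(\omega_dt)\hn_q+\hH_R+\lambda\,\hn_q\hB ,
\label{eq:circuit}
\end{equation}
with $\hH_q=4E_C(\hn_q-n_g)^2-E_J\cos\hat\varphi_q$. The rest of the circuit consists of spectators $j$ and of $M$ harmonic coupler modes $k$,
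\begin{align}
\hH_R&=\hH_S+\sum_k\Omega_k\hc_k^\dagger\hc_k+\sum_{j,k}v_{jk}\hn_j\hp_k,\\
\hB&=\sum_jJ_{qj}\hn_j+\sum_ku_k\hp_k ,
\label{eq:B}
\end{align}
where $\hp_k=i(\hc_k^\dagger-\hc_k)$. Here, $\hH_S$ contains the spectators, with their full cosine potentials and mutual couplings. The parameter $\lambda$ scales only the couplings of the measured qubit. We call Eq.~\eqref{eq:circuit} the \emph{circuit model}.

The resonances behind the broad drops of the threshold in Ref.~\cite{Hoyau} conserve the number of excitations. They are captured by the \emph{Kerr model}
\begin{align}
\hH_K={}&\sum_j\Big(\omega_j\hb_j^\dagger\hb_j+\frac{\alpha_j}{2}\hb_j^{\dagger2}\hb_j^2\Big)+\sum_k\Omega_k\hc_k^\dagger\hc_k\nonumber\\
&+\Big(\sum_{i<j}g_{ij}\hb_i^\dagger\hb_j+\sum_{j,k}\gamma_{jk}\hb_j^\dagger\hc_k+{\rm H.c.}\Big),
\label{eq:kerr}
\end{align}
where $i$ and $j$ now run over all qubits, the couplings are real and $\alpha_j<0$. In this model, readout enters as a Stark shift $\omega_q\to\omega_q+\delta$.

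Consider a qubit $q$ and a spectator $s$, with dressed idle frequencies $\nu_q$ and $\nu_s$, and let $z$ be the dressed frequency of the qubit during readout. Listing the qubit first, the computational states meet three resonances,
\begin{equation}
\begin{aligned}
\ket{10}\leftrightarrow\ket{01}&:\quad z=\nu_s,\\
\ket{11}\leftrightarrow\ket{02}&:\quad z\approx\nu_s+\alpha_s,\\
\ket{11}\leftrightarrow\ket{20}&:\quad z\approx\nu_s-\alpha_q .
\end{aligned}
\label{eq:resonances}
\end{equation}
We refer to the first as the swap and to the other two as leakage. Sweeping the detuning at a rate $r$ through a gap $\Delta$ causes a transition with probability $1-e^{-\pi\Delta^2/2r}$. Our objective is to make these gaps vanish together with the idle interaction $\zeta=E_{11}-E_{10}-E_{01}+E_{00}$.

As a reference device, we take that of Ref.~\cite{Hoyau}. In units of $2\pi\times$GHz, it has $\omega_q=4.88$, $\omega_s=4.75$, $\alpha_q=-0.216$, $\alpha_s=-0.2$, $g_{qs}=0.005$ and $\omega_d=7.5$. Its transmon coupler has $\omega_c=5.80$, $\alpha_c=-0.09$ and $g_{qc}=g_{sc}=0.07$. The Stark shift is negative, so the qubit is pushed toward the first two resonances of Eq.~\eqref{eq:resonances}.

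\section{Transfer-function analysis}
\label{sec:transfer}

\subsection{Exact factorization}

Let $\ket a$ and $\ket b$ be eigenstates of $\hH_R$, with $\omega_{ab}=E_a-E_b$. Defining $\hat x_k=\hc_k+\hc_k^\dagger$, we have $[\hH_R,\hp_k]=i\Omega_k\hat x_k$ and $[\hH_R,\hat x_k]=-i\Omega_k\hp_k-2i\sum_jv_{jk}\hn_j$. It follows that
\begin{equation}
[\hH_R,[\hH_R,\hp_k]]=\Omega_k^2\hp_k+2\Omega_k\sum_jv_{jk}\hn_j .
\end{equation}
Between $\bra a$ and $\ket b$, the left-hand side equals $\omega_{ab}^2\braket{a|\hp_k|b}$. For $\omega_{ab}^2\neq\Omega_k^2$, we can solve for $\braket{a|\hp_k|b}$ and substitute in Eq.~\eqref{eq:B} to obtain
\begin{align}
\braket{a|\hB|b}&=\sum_j\cJ_j(\omega_{ab})\braket{a|\hn_j|b},
\label{eq:identity}\\
\cJ_j(\omega)&=J_{qj}+\sum_k\frac{2\Omega_ku_kv_{jk}}{\omega^2-\Omega_k^2}.
\label{eq:J}
\end{align}
Equation~\eqref{eq:identity} is an exact counterpart of the impedance formulas of Refs.~\cite{Solgun19,Solgun22,Khan}. It requires neither a rotating-wave approximation nor a small anharmonicity, and it holds for any $v_{jk}$.

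In the rest of this section we consider one spectator and drop the index $j$. With $M$ distinct mode frequencies, the transfer function $\cJ$ can be made to vanish at any $M$ frequencies $\omega_\ell$ other than the poles. Indeed, the partial fractions of $J_{qs}\prod_\ell(\omega^2-\omega_\ell^2)/\prod_k(\omega^2-\Omega_k^2)$ give
\begin{equation}
u_kv_k=\frac{J_{qs}}{2\Omega_k}\,\frac{\prod_\ell(\Omega_k^2-\omega_\ell^2)}{\prod_{l\neq k}(\Omega_k^2-\Omega_l^2)} .
\label{eq:residues_full}
\end{equation}

\subsection{Gaps and transition probabilities}

Let $\ket i$ and $\epsilon_i$ be the Floquet modes and quasienergies of the driven qubit alone, $\hat U_q(t)$ its propagator, and $T=2\pi/\omega_d$. At $\lambda=0$, the states $\ket{i,a}$ and $\ket{i',b}$ cross when $\epsilon_i+E_a=\epsilon_{i'}+E_b$ modulo $\omega_d$. To first order in $\lambda$, degenerate perturbation theory (Appendix~\ref{app:floquet}) gives the gap
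\begin{align}
\Delta&=2\big|\lambda\,m\,\cJ(\omega_{ab})\braket{a|\hn_s|b}\big|,
\label{eq:gap}\\
m&=\frac1T\int_0^T\!dt\,e^{i\omega_{ab}t}\braket{i|\hat U_q^\dagger(t)\hn_q\hat U_q(t)|i'} .
\label{eq:m}
\end{align}
The drive, the gate charge of the qubit and the qubit levels involved appear only in $m$. At this order, one zero of $\cJ$ therefore removes every resonance in which the spectator goes from $a$ to $b$, whatever the number of drive photons absorbed.

This conclusion extends beyond a classical drive. Replace the first two terms of Eq.~\eqref{eq:circuit} by any Hamiltonian for the qubit, its quantized resonator and their environment. Starting from $\ket\psi\ket a$, the first-order Dyson amplitude on $\ket b$ is
\begin{equation}
-i\lambda\,\cJ(\omega_{ab})\braket{b|\hn_s|a}\int dt\,e^{-i\omega_{ab}t}\,\hn_q(t)\ket\psi ,
\end{equation}
with $\hn_q(t)$ in the interaction picture. At zero spectator gate charge, $\hB$ is odd under a parity that $\hH_R$ conserves, so even orders do not connect states of opposite parity. For a pulse of any shape and fixed duration, a zero of $\cJ$ thus reduces the probability of the corresponding $0$--$1$ or $1$--$2$ transition from $O(\lambda^2)$ to $O(\lambda^6)$. This remains true if the measured qubit ionizes.

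\subsection{Exact Floquet crossings}
\label{sec:exact_floquet}

The higher-order contributions to the gaps can be canceled as well. Since the quasienergy spectrum of an unbounded Hamiltonian is generally dense~\cite{Hone}, we keep an arbitrary finite number of charge states of the qubit and of eigenstates of $\hH_R$. Consider $L\le M$ crossings of the $\lambda=0$ spectrum, with spectator transition frequencies $\omega_\ell\neq0$. We assume that:
\begin{enumerate}
\item each crossing involves exactly two quasienergies, whose slopes in $\cE_q$ differ;
\item $m\braket{a|\hn_s|b}\neq0$ at each crossing;
\item the $\omega_\ell^2$ and $\Omega_k^2$ are all distinct, and $v_k\neq0$.
\end{enumerate}
\emph{Then there are $\lambda_0>0$ and analytic functions $u_k(\lambda)$ for which all $L$ crossings remain exact when $|\lambda|<\lambda_0$.} The values $u_k(0)$ satisfy $\cJ(\omega_\ell)=0$, and are given by Eq.~\eqref{eq:residues_full} if $M=L$. The proof, given in Appendix~\ref{app:floquet}, rests on time-reversal symmetry, which makes the closing of each gap a single real condition. It does not provide the value of $\lambda_0$. For the Kerr model, we remove the restriction to weak coupling in Sec.~\ref{sec:multi}.

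\section{Single-mode coupler}
\label{sec:single}

\subsection{Position of the cancellation lines}

In Ref.~\cite{Hoyau}, the $0$--$1$ and $1$--$2$ matrix elements were found numerically to vanish at $(\omega_c-\omega_s)/2\pi=1.06$~GHz and $0.86$~GHz. The analytical estimate given there for the first line is $0.975$~GHz. These values provide a test of Eq.~\eqref{eq:identity}.

For this comparison, we approximate the transmon coupler by a harmonic mode with the same frequency and the same $0$--$1$ charge matrix element. This transition nearly saturates the Thomas-Reiche-Kuhn sum rule, so that $|\braket{0|\hn_c|1}|^2\approx\omega_c/16E_{C_c}$. The square of the zero-point charge $n_{{\rm zpf},c}$ is given by the same expression with the plasma frequency in place of $\omega_c$. Their ratio is $\eta\approx1-E_{C_c}/\omega_c\approx0.985$. With $g_{ij}=J_{ij}n_{{\rm zpf},i}n_{{\rm zpf},j}$, the condition $\cJ(\omega)=0$ becomes
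\begin{equation}
\omega_c=G+\sqrt{G^2+\omega^2},\qquad G=\eta\,\frac{g_{qc}g_{sc}}{g_{qs}} .
\label{eq:line}
\end{equation}
For the reference device, $G/2\pi=0.965$~GHz. Including the second-order shifts due to the coupler, the spectator transitions are $\omega_{01}/2\pi\approx4.745$~GHz and $\omega_{12}/2\pi\approx4.546$~GHz. Equation~\eqref{eq:line} then gives $(\omega_c-\omega_s)/2\pi=1.057$~GHz and $0.863$~GHz. Both numerical lines are recovered to their quoted precision, with no fitted parameter.

\subsection{Limits of a single mode}

For $M=1$, the function $(\Omega^2-\omega^2)\cJ(\omega)$ is linear in $\omega^2$ with slope $-J_{qs}$. Subtracting its values at the two transitions shows that, for $\Omega>\omega_{01}>\omega_{12}$ and any $u$ and $v$,
\begin{equation}
\max\{|\cJ(\omega_{01})|,|\cJ(\omega_{12})|\}\ge
\frac{|J_{qs}|\,(\omega_{01}^2-\omega_{12}^2)}{2\Omega^2-\omega_{01}^2-\omega_{12}^2}.
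\label{eq:floor}
\end{equation}
In the reference device, canceling the swap leaves a coupling of $0.14\,g_{qs}\approx2\pi\times0.7$~MHz at $\omega_{12}$. With harmonic matrix elements, the leakage gap is then about $2\pi\times2$~MHz. A single passage at 1~MHz/ns leaks with a probability of about $4\%$.

The anharmonicity of a transmon coupler does not solve this problem. Appendix~\ref{app:transmon} shows that canceling both matrix elements in the reference device would require $|\alpha_c|/2\pi>2$~GHz.

\section{Multimode coupler}
\label{sec:multi}

We now turn to the Kerr model, where no expansion in the couplings is needed. Its transfer functions and self-energies are
\begin{equation}
\cG_{ij}(\omega)=g_{ij}+\sum_k\frac{\gamma_{ik}\gamma_{jk}}{\omega-\Omega_k},\quad
\Sigma_j(\omega)=\sum_k\frac{\gamma_{jk}^2}{\omega-\Omega_k}.
\end{equation}
A normal mode of frequency $\omega\neq\Omega_k$ with amplitudes $\xi_j$ on the qubits has amplitude $\sum_j\gamma_{jk}\xi_j/(\omega-\Omega_k)$ on coupler mode $k$. The remaining eigenvalue equations are
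\begin{equation}
[\omega-\omega_j-\Sigma_j(\omega)]\,\xi_j=\sum_{i\neq j}\cG_{ij}(\omega)\,\xi_i .
\label{eq:schur}
\end{equation}
Since $\cG_{ij}(\infty)=g_{ij}$, a direct coupling prevents $\cG_{ij}$ from vanishing identically, as it does in the block decoupling of Ref.~\cite{Jiang}. We can nevertheless give it any $M$ zeros $z_n$, counted with multiplicity, by choosing
\begin{equation}
\gamma_{ik}\gamma_{jk}=g_{ij}\frac{\prod_{n}(\Omega_k-z_n)}{\prod_{l\neq k}(\Omega_k-\Omega_l)}
\label{eq:residues}
\end{equation}
for the $M$ modes that the two qubits share.

\subsection{Dark spectators on an arbitrary graph}
\label{sec:graph}

Consider $N$ qubits on any graph, with a separate coupler of at least two modes on each edge. Choose target frequencies $\nu_j$ that differ between neighbors and from the $\Omega_k$. Using Eq.~\eqref{eq:residues}, we impose
\begin{equation}
\cG_{ij}(\nu_i)=\cG_{ij}(\nu_j)=0
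\label{eq:dark}
\end{equation}
on each edge, and we set $\omega_j=\nu_j-\Sigma_j(\nu_j)$. Equation~\eqref{eq:schur} then has a solution at $\omega=\nu_j$ in which $\xi_j$ is the only nonzero qubit amplitude. The corresponding normal mode is $\hA_j\equiv\hA_j(\nu_j)$, where
\begin{equation}
\hA_j^\dagger(\omega)=\sqrt{Z_j}\Big(\hb_j^\dagger+\sum_k\frac{\gamma_{jk}}{\omega-\Omega_k}\hc_k^\dagger\Big)
\label{eq:mode}
\end{equation}
and $Z_j$ ensures normalization. These modes are orthogonal, because neighbors have different frequencies and other pairs have disjoint supports.

For a bit string $x$, define $\ket x=\prod_j(\hA_j^\dagger)^{x_j}\ket0$. Since $[\hb_i,\hA_j^\dagger]=\sqrt{Z_j}\,\delta_{ij}$, we have $\hb_j^2\ket x=0$ for every $j$. The nonlinear terms thus annihilate $\ket x$, and
\begin{equation}
\hH_K\ket x=\Big(\sum_jx_j\nu_j\Big)\ket x .
\label{eq:additive}
\end{equation}
All $2^N$ computational states are exact eigenstates, and every $ZZ$ or many-body $Z\cdots Z$ interaction vanishes. The mechanism is that of localized many-body states in flat-band lattices~\cite{Schulenburg,Huber}.

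We now measure a qubit $q$, allowing for any readout Hamiltonian that conserves its excitation number,
\begin{equation}
\hH_{\rm ro}(t)=\hat X_0(t)+\sum_{n\ge1}\ket n\!\bra n_q\otimes\hat X_n(t).
\end{equation}
The Hermitian operators $\hat X_n(t)$ act on the resonator and its environment. They can describe any pulse shape, nonlinear Stark shifts and photon shot noise. If $x_q=0$, then $\hb_q\ket x=0$ and $\hH_{\rm ro}$ acts only through $\hat X_0$. The projector $\ket x\!\bra x$ therefore commutes with $\hH_K+\hH_{\rm ro}(t)$ at all times.

\emph{If the measured qubit is in its ground state, the readout thus leaves any computational superposition of the spectators unaffected. If it is excited, the probability of reaching a computational state with $x_q=0$ is exactly zero.} Swaps with both near and distant spectators are forbidden, for any $N$ and any photon number.

\subsection{Simultaneous cancellation}
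\label{sec:simultaneous}

Equation~\eqref{eq:dark} does not prevent leakage from $\ket{11}$. To remove it, consider a pair of qubits and write $\cG\equiv\cG_{qs}$. Whenever the Stark-shifted frequency $z$ passes through a zero of $\cG$, the argument leading to Eq.~\eqref{eq:additive} applies again. The product state $\hA_q^\dagger(z)\hA_s^\dagger(\nu_s)\ket0$ is then an exact eigenstate of energy $z+\nu_s$. If the zero is placed where a second eigenstate has this same energy, the two levels cross. This condition is self-consistent, because moving the zero changes the couplings and hence the second energy. We now state that it always has a solution.

Either qubit may be measured, so a pair has up to four leakage resonances. At each of them, the measured qubit has frequency $z_\ell=\nu\pm d_\ell$, where $\nu$ is the idle frequency of the other qubit and $d_\ell>0$. The upper sign corresponds to leakage of the measured qubit, and the lower sign to leakage of its neighbor. Select any $L$ of these resonances, and let $A=\max(|\alpha_q|,|\alpha_s|)$. Let $\nu_{\max}$ be the largest of $\nu_q$, $\nu_s$ and the values $\nu+A$ for the selected resonances with the upper sign.

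\emph{For any $g_{qs}\neq0$, any $\nu_q\neq\nu_s$, and any $M=L+2$ distinct mode frequencies above $\nu_{\max}+A$, there are values $d_\ell\in(0,A]$ with the following property. The coupler of Eq.~\eqref{eq:residues} with zeros $\nu_q,\nu_s,z_1,\dots,z_L$ has $\zeta=0$, zero swap gap, and zero gap at each of the $L$ leakage resonances.}

The proof is given in Appendix~\ref{app:existence}. It also allows the anharmonicity of the measured qubit to vary continuously with $\delta$ within $[-A,0)$. The coupler is static, so the same setting serves for idling and for readout. Measuring the qubit of the reference device corresponds to $L=1$ and takes three modes. A fourth mode closes the $\ket{11}\leftrightarrow\ket{20}$ gap met when the spectator is measured in turn.

\subsection{Minimal number of modes}
\label{sec:minimal}

Three modes are also necessary. Take any harmonic coupler with $g_{qs}\neq0$, such that the two lowest normal modes stay more than $A$ below all the $\Omega_k$ during the sweep. Suppose that:
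\begin{enumerate}
\item[(i)] the two lowest one-excitation levels are degenerate for some $\delta$ (no swap gap);
\item[(ii)] the second and third two-excitation levels are degenerate for some $\delta$ with $z<\nu_s$ (no $\ket{11}\leftrightarrow\ket{02}$ gap);
\item[(iii)] $\zeta=0$ at an idle point with $\nu_q>\nu_s$ that is not exactly on the $\ket{11}\leftrightarrow\ket{20}$ resonance, in the sense of Eq.~\eqref{eq:nonres}.
\end{enumerate}
\emph{Then $\cG$ has three distinct zeros, and therefore $M\ge3$.} We prove this in Appendix~\ref{app:necessity}. Within this class of couplers, no optimization of a one- or two-mode design can achieve the three cancellations together.

\subsection{Application to the reference device}

We keep $g_{qs}/2\pi=5$~MHz, place the zeros at $4.88$, $4.75$ and $4.55$~GHz, and choose $\Omega_k/2\pi=(5.20,\,5.70,\,6.75)$~GHz. Equation~\eqref{eq:residues} is satisfied by
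\begin{equation}
\begin{aligned}
\gamma_{qk}/2\pi&\approx(24.6,\ 92.4,\ 159.0)~{\rm MHz},\\
\gamma_{sk}/2\pi&\approx(24.6,\ -92.4,\ 159.0)~{\rm MHz}.
\end{aligned}
\end{equation}
The relative signs alternate, as they do for consecutive standing waves. The circuit remains dispersive, with $1-Z_q\approx2.5\%$ and $1-Z_s\approx1.8\%$. We have used the nominal value $d_1/2\pi=200$~MHz. By Eq.~\eqref{eq:dbounds}, the exact root lies between about 193 and 216~MHz, and using it changes the couplings by less than $2\%$.

The three zeros also flatten the transfer function between them. From its factorized form, $|\cG|/2\pi<10$~kHz over the whole interval from $4.55$ to $4.88$~GHz, compared with $0.7$~MHz at the leakage resonance for one mode. The suppression is thus tolerant to errors in the qubit frequencies. It is less tolerant to errors in the coupler. At $\nu_s$, the four terms of $\cG/g_{qs}$ are $1$, $-0.27$, $1.80$ and $-2.53$, so a $1\%$ error in the last one leaves $0.13$~MHz. An implementation would need to be trimmed in situ.

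\section{Conclusion and outlook}
\label{sec:conclusion}

We have shown that the spectator-induced resonances of Ref.~\cite{Hoyau} are controlled by the zeros of a single transfer function. The swap, the leakage and the $ZZ$ interaction require three different zeros, whereas one harmonic mode supplies only one. In the Kerr model, three modes cancel all three exactly and fewer cannot. The cancellation of swaps and of $ZZ$ extends to processors of any size.

These results have definite limits. The exact closing of the leakage gaps is proved for a pair of qubits. It eliminates the Landau-Zener transition, but a pulse of finite speed can still produce the higher-order leakage discussed in Sec.~\ref{sec:transfer}. In the circuit model, we have closed the gaps only for sufficiently weak coupling, and we have not shown that $\zeta$ vanishes exactly.

The construction also leaves in place the ionization of the measured qubit and the resonances that excite the coupler. An example is the conversion of a qubit excitation into two coupler excitations~\cite{Hoyau,Simba}, which a drive photon makes resonant near $\omega_d+z=\Omega_k+\Omega_l$. The mode frequencies chosen above avoid this condition for $z$ between the outer zeros, but a complete frequency plan calls for the numerical tools of Refs.~\cite{Hoyau,Simba}. Combining such a plan with a two-qubit gate, activated by tuning one coupler mode, is a natural next step.

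\appendix

\section{Closing the Floquet gaps}
\label{app:floquet}

In the representation where all charges and all $\hp_k$ are diagonal, every operator in Eq.~\eqref{eq:circuit} is real and symmetric. We choose real eigenstates of $\hH_R$, so this remains true after truncation. Because $\hH(T-t)=\hH(t)$, transposing the time-ordered product shows that the one-period propagator $\hat U$ is symmetric. The real and imaginary parts of a symmetric unitary matrix are commuting real symmetric matrices, so $\hat U$ has a real orthonormal eigenbasis. With a branch cut that avoids its spectrum, $\hH_F=(i/T)\log\hat U$ is therefore real, symmetric and locally analytic in $(\cE_q,u,\lambda)$.

Consider crossing $\ell$, located at $\cE_q=\cE_\ell^0$ when $\lambda=0$. Let $\ket{\Phi_1}=\ket{i,a}$ and $\ket{\Phi_2}=\ket{i',b}$, chosen real and analytic in $\cE_q$. By the first assumption, these two levels are separated from all others. Their joint spectral projector $\hat P$ is thus real and analytic near the crossing~\cite{Kato}. Orthonormalizing $\hat P\ket{\Phi_1}$ and $\hat P\ket{\Phi_2}$ gives a real analytic basis of its range, in which
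\begin{equation}
\hH_F\big|_{\hat P}=\begin{pmatrix}e_\ell+D_\ell&w_\ell\\ w_\ell&e_\ell-D_\ell\end{pmatrix}.
\end{equation}
The two levels are degenerate if and only if $D_\ell=w_\ell=0$. Since $w_\ell$ vanishes identically at $\lambda=0$, we can write $w_\ell=\lambda W_\ell$ with $W_\ell$ analytic.

At $\lambda=0$ and $\cE_q=\cE_\ell^0$, the derivatives of the basis vectors drop out of $\partial_\lambda w_\ell$, because the basis is orthonormal and the levels are degenerate. On the degenerate subspace, $\hat U^\dagger\partial_\lambda\hat U=-iT\partial_\lambda\hH_F$. The first Dyson term and Eq.~\eqref{eq:identity} then give
\begin{align}
W_\ell&=\frac1T\int_0^T\!dt\,\braket{\Phi_1|\hn_q(t)\hB(t)|\Phi_2}\nonumber\\
&=m\braket{a|\hn_s|b}\,\cJ(\omega_\ell),
\label{eq:W}
\end{align}
which proves Eq.~\eqref{eq:gap}.

We now solve the $2L$ real equations $D_\ell=W_\ell=0$. The unknowns are the drive amplitudes $\cE_\ell$ at the $L$ crossings and $u_1,\dots,u_L$, with any other $u_k$ held fixed. From Eq.~\eqref{eq:W},
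\begin{equation}
\frac{\partial W_\ell}{\partial u_k}=\big(m\braket{a|\hn_s|b}\big)_\ell\,\frac{1}{\omega_\ell^2-\Omega_k^2}\,2\Omega_kv_k .
\end{equation}
This is a Cauchy matrix multiplied by two diagonal matrices, and it is invertible by the second and third assumptions. The linear equations $\cJ(\omega_\ell)=0$ thus have a unique solution $u(0)$. Together with $\cE_\ell=\cE_\ell^0$, it solves the system at $\lambda=0$.

At that point $\partial D_\ell/\partial u_k=0$, since the $\lambda=0$ Hamiltonian does not depend on $u$. The matrix $\partial D_\ell/\partial\cE_{\ell'}$ is diagonal, and it is invertible because the slopes differ. The full Jacobian is therefore block triangular and invertible. The analytic implicit function theorem then gives $u_k(\lambda)$ and $\cE_\ell(\lambda)$ for small $|\lambda|$, as claimed in Sec.~\ref{sec:exact_floquet}.

\section{Single anharmonic coupler}
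\label{app:transmon}

We take one coupler mode in Eq.~\eqref{eq:kerr}, with couplings $g_{qc}$ and $g_{sc}$, and give it an anharmonicity $\alpha_c$. We work to first order in the couplings of the measured qubit and exactly in $g_{sc}$. As in Ref.~\cite{Hoyau}, we introduce the spectator-coupler normal modes through $\hb_s=\hat S\cos\Lambda+\hat C\sin\Lambda$ and $\hc=\hat C\cos\Lambda-\hat S\sin\Lambda$. Their frequencies are $\nu_s$ and $\nu_s+\Delta_c$, with $\Delta_c>0$. The swap is canceled when $g_{qs}\hb_s+g_{qc}\hc\propto\hat C$, that is, when $t\equiv\tan\Lambda=g_{qs}/g_{qc}$. We assume $0<t<1$.

Let $\ket\psi$ be the doubly excited spectator eigenstate, with energy $2\nu_s-d$ and $d>0$. Its coupling to $\ket{11}$ is proportional to $\braket{SC|\psi}$. This vanishes only if $\ket\psi=a\ket{SS}+b\ket{CC}$, where the kets are normalized two-excitation states. Projecting the eigenvalue equation on $\ket{SC}$ gives
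\begin{align}
y&\equiv\alpha_s(a\cos^2\Lambda+b\sin^2\Lambda)\nonumber\\
&=\alpha_c(a\sin^2\Lambda+b\cos^2\Lambda).
\end{align}
The projections on $\ket{SS}$ and $\ket{CC}$ then read $-da=y$ and $-(d+2\Delta_c)b=y$. With $\rho=b/a=d/(d+2\Delta_c)$, we obtain
\begin{equation}
\frac{\alpha_c}{\alpha_s}=\frac{1+\rho t^2}{t^2+\rho}.
\end{equation}
The right-hand side decreases with $\rho$, and $d=|\alpha_s|(\cos^2\Lambda+\rho\sin^2\Lambda)\le|\alpha_s|$. In the reference device, $t=1/14$ and $\Delta_c=g_{sc}(t+1/t)=2\pi\times0.985$~GHz. Hence $\rho<0.093$ and $\alpha_c/\alpha_s>10$.

\section{Existence of the multimode solution}
\label{app:existence}

Let $\Omega_1$ be the lowest mode frequency. For each $\mathbf d=(d_1,\dots,d_L)$ in the cube $[0,A]^L$, we fix the products $\gamma_{qk}\gamma_{sk}$ by Eq.~\eqref{eq:residues}, with zeros $\nu_q,\nu_s,z_1,\dots,z_L$. These products never vanish, because all zeros lie below $\Omega_1$. We take $\gamma_{qk}=|\gamma_{sk}|$ and $\omega_j=\nu_j-\Sigma_j(\nu_j)$, so that all parameters are continuous in $\mathbf d$. For every $\mathbf d$, Eq.~\eqref{eq:additive} gives $\zeta=0$. Moreover, when one qubit is shifted to the idle frequency of the other, both sides of Eq.~\eqref{eq:schur} vanish at that frequency for all $\xi_q$ and $\xi_s$. The swap gap is therefore zero. It remains to choose $\mathbf d$.

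Consider resonance $\ell$, with measured qubit $j$, and apply the Stark shift $\delta_\ell=z_\ell-\Sigma_j(z_\ell)-\omega_j$. The two qubits then have normal modes of the form~\eqref{eq:mode}, at frequencies $z_\ell$ and $\nu$. We label the upper one by $+$ and the lower one by $-$, so that $\nu_+-\nu_-=d_\ell$. Their overlap is proportional to $[\cG(\nu_+)-\cG(\nu_-)]/(\nu_+-\nu_-)$. It vanishes even at $d_\ell=0$, where the zero of $\cG$ is multiple. By Cauchy interlacing~\cite{Horn} with the coupler block, the other $M$ normal modes have frequencies of at least $\Omega_1$.

In the two-excitation sector, $\hH_K=\hH_0+\hat V$. Here, $\hH_0$ is the harmonic part and
\begin{equation}
\hat V=\alpha_q\ket{2_q}\!\bra{2_q}+\alpha_s\ket{2_s}\!\bra{2_s},\qquad -A\le\hat V\le0,
\end{equation}
with $\ket{2_j}=\hb_j^{\dagger2}\ket0/\sqrt2$. The state $\ket{+-}=\hA_+^\dagger\hA_-^\dagger\ket0$ is annihilated by $\hat V$ and has energy $E=\nu_++\nu_-$. Its orthogonal complement is invariant under both $\hH_0$ and $\hat V$. On this complement, $\hH_0-E$ has eigenvalue $-d_\ell$ for $\ket{--}$ and $+d_\ell$ for $\ket{++}$. All of its other eigenvalues are at least $\Omega_1-\nu_+>A$.

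Let $F_\ell(\mathbf d)$ be the second-lowest eigenvalue of $\hH_K-E$ on the complement. It is continuous in $\mathbf d$. Each of the modes $\pm$ has support on only one qubit, so $\braket{++|\hat V|--}=0$. The min-max principle, with these two states as the trial space, gives
\begin{equation}
F_\ell\le\max\{d_\ell+\alpha_+Z_+^2,\ -d_\ell+\alpha_-Z_-^2\}.
\label{eq:upper}
\end{equation}
In the other direction, $\hat V\ge-A$ gives
\begin{equation}
F_\ell\ge d_\ell-A .
\end{equation}
Hence $F_\ell<0$ on the face $d_\ell=0$ and $F_\ell\ge0$ on the face $d_\ell=A$, whatever the other coordinates.

The Poincar\'e-Miranda theorem~\cite{Kulpa} states that $L$ continuous functions on an $L$-dimensional cube have a common zero if the $\ell$th function is nonpositive on one face normal to the $\ell$th axis and nonnegative on the opposite face. For $L=1$, it is the intermediate value theorem. There is thus a point $\mathbf d$ at which all $F_\ell$ vanish. By Eq.~\eqref{eq:upper}, this point satisfies
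\begin{equation}
|\alpha_+|Z_+^2\le d_\ell\le A .
\label{eq:dbounds}
\end{equation}
At this point, the lowest eigenvalue of $\hH_K-E$ on the complement is at most $-d_\ell<0$, and the third is at least $\Omega_1-\nu_+-A>0$. The energy $E$ is therefore exactly twofold degenerate, and it is shared by the second and third levels of the sector. These are $\ket{11}$ and the doubly excited state of the upper qubit, which proves the result of Sec.~\ref{sec:simultaneous}.

\section{Necessity of three modes}
\label{app:necessity}

At the degeneracy of condition (i), some combination of the two eigenvectors has $\xi_q=0$. Its amplitude $\xi_s$ is nonzero, since the whole vector would otherwise vanish. Because $\xi_q=0$, this vector is a normal mode for every $\delta$. It is the spectator mode $S$, of frequency $\nu_s$, and Eq.~\eqref{eq:schur} gives $\cG(\nu_s)=0$.

Let $Q$ be the other low-lying normal mode, with frequency $z\neq\nu_s$. The function $\omega-\omega_s-\Sigma_s(\omega)$ is strictly increasing below $\Omega_1$, so it vanishes only at $\nu_s$. By Eq.~\eqref{eq:schur}, $Q$ has $\xi_q\neq0$, and it has $\xi_s=0$ if and only if $\cG(z)=0$. Hence
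\begin{equation}
\braket{2_s|QS}=0\iff\cG(z)=0 .
\label{eq:iff}
\end{equation}

In the two-excitation sector, write $\hH_K=\hat K+\alpha_s\ket{2_s}\!\bra{2_s}$. Since $S$ has no amplitude on the qubit, $\hat K$ conserves the number of excitations in $S$. With two such excitations, its eigenvalue is $2\nu_s$. With one, the eigenvalues are $z+\nu_s$, for the state $\ket{QS}$, and values of at least $\Omega_1+\nu_s$. With none, the lowest eigenvalue is $E_{20}^{0}\le2z$, and all others are at least $z+\Omega_1-A>z+\nu_s$.

Under condition (ii) we have $z<\nu_s$, so $z+\nu_s$ is the second-lowest eigenvalue of $\hat K$ and it is simple. Interlacing for a negative rank-one perturbation~\cite{Horn} places it between the second and third eigenvalues of $\hH_K$. As these coincide, both equal $z+\nu_s$. Their eigenspace contains a nonzero vector orthogonal to $\ket{2_s}$. This vector is also an eigenvector of $\hat K$ with the same eigenvalue, so it is proportional to $\ket{QS}$. Equation~\eqref{eq:iff} then gives a zero of $\cG$ below $\nu_s$.

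Under condition (iii), $\hH_K$ has an eigenvector $\ket\psi$ of energy $\nu_q+\nu_s$ at the idle point. Being off the $\ket{11}\leftrightarrow\ket{20}$ resonance means
\begin{equation}
E_{20}^{0}\neq\nu_q+\nu_s ,
\label{eq:nonres}
\end{equation}
so that $\nu_q+\nu_s$ is a simple eigenvalue of $\hat K$. Moreover,
\begin{equation}
0=\braket{QS|(\hH_K-\hat K)|\psi}=\alpha_s\braket{QS|2_s}\braket{2_s|\psi}.
\end{equation}
If $\braket{2_s|\psi}=0$, then $\ket\psi$ is an eigenvector of $\hat K$ and is proportional to $\ket{QS}$. In either case $\braket{2_s|QS}=0$, and thus $\cG(\nu_q)=0$.

We have found zeros of $\cG$ below, at and above $\nu_s$. The polynomial $\cG(\omega)\prod_k(\omega-\Omega_k)$ has degree $M$ and leading coefficient $g_{qs}\neq0$, so $M\ge3$.

\end{document}
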